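\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{\bf The Convergence Exponent of Flat Histogram Monte Carlo Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the flat histogram dynamics of Wang and Lee converges when its flip rate is computed from cumulative averages of the number of potential moves. The answer depends on one number $\lambda\in[0,1]$, defined by a variational problem on the graph of moves. The self-consistency equation has only the exact solution if and only if $\lambda>0$. In that case the estimates converge to it with positive probability from any state, and with probability tending to one after a long pilot run. If $\lambda<1/2$, the error of a convergent run is almost surely of exact order $t^{-\lambda}$ after $t$ steps. For the $L\times L$ Ising model we prove that $\lambda$ is of order $L^{-2/3}$, and that the remaining violation of detailed balance is largest near the ends of the spectrum. Giving the $s$-th sample the weight $s^p$ restores the error $t^{-1/2}$ when $p+1>1/(2\lambda)$, and this threshold is sharp.
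\end{abstract}

\section{Introduction}

A Monte Carlo method that computes the density of states $n(E)$ in one run has to learn its own sampling weights. The multicanonical \cite{Berg} and Wang--Landau \cite{WL} methods learn them from the visits to each energy. The broad histogram method \cite{Oliveira} uses instead the number $N(\sigma,\Delta E)$ of potential moves that change the energy of a state $\sigma$ by $\Delta E$. Wang \cite{Wang99} and Wang and Lee \cite{WangLee} turned the microcanonical averages of these numbers into a flip rate with a flat histogram. In a simulation the unknown averages are replaced by cumulative ones.

For the two-dimensional Ising model, Wang and Lee found good results up to $L=32$ and systematic errors at $L=64$. The estimates violated detailed balance, most strongly at the two ends of the spectrum. Wang and Swendsen \cite{WS} observed errors proportional to $t^{-1/2}$ on a $5\times5$ lattice, and noted that there was no proof of convergence. The difficulty can be avoided by imposing detailed balance in a second stage \cite{Wang00}, or by letting the Wang--Landau method drive the walk \cite{Shell}. Convergence theorems for algorithms of Wang--Landau type \cite{Liang,Fort} concern rates derived from one weight per energy. They do not apply to the original dynamics, whose rates are not reversible and do not sample each level uniformly. We know of no earlier convergence theorem for it.

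In this paper we settle the uniqueness of the self-consistent solution, prove local convergence with its exact rate, and find the order of the exponent for the Ising model. The $t^{-1/2}$ law fails on every sufficiently large lattice, and a change in the weights of the samples restores it.

Several of our tools are standard. We use entropy production in the form of Schnakenberg \cite{Schnakenberg}, and the Poisson equation method of stochastic approximation \cite{BMP}. It is known that a recursion with step $1/t$ can converge more slowly than $t^{-1/2}$, and that a larger step cures this \cite{Duflo,Zhang}; see also \cite{DMM} for self-interacting chains. Here we need to identify the exponent and to prove that the slow term does not vanish. The Ising estimates use Peierls counting and a local surgery in the spirit of Kesten's pattern theorem \cite{Kesten}.

\section{Solving the Self-Consistency Equation}

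Consider a finite set of states, joined by reversible moves into a connected simple graph with $N$ moves at each state. There are $M$ energy levels, and we assume that $n(E)$ is not constant. For a distribution $\mu$ on the states, and distinct levels $E,E'$ joined by some move, put
\begin{equation}
x_\mu(E,E')=\frac1{\mu(E)}\sum_{E(\sigma)=E}\mu(\sigma)N(\sigma,E'-E).
\end{equation}
If $\mu$ is a positive function of the energy, this is the microcanonical average $x^*(E,E')$. It obeys the broad histogram equation
\begin{equation}
n(E)\,x^*(E,E')=n(E')\,x^*(E',E). \label{bh}
\end{equation}

Given any positive vector $x$, the dynamics chooses a move at random and accepts it with probability
\begin{equation}
r(E'|E)=\min\bigl(1,e^{-A_x(E,E')}\bigr),\qquad
A_x(E,E')=\ln\frac{x(E,E')}{x(E',E)}, \label{rate}
\end{equation}
where $A_x(E,E)=0$. Let $\Gamma_x$ be its transition matrix and $\pi_x$ its stationary distribution. For $x=x^*$ we write $A^*$, $\Gamma^*$ and $\pi^*$. Then $\pi^*(\sigma)=1/(Mn(E(\sigma)))$. The self-consistency equation of Ref.~\cite{WangLee} is
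\[
x=f(x),\qquad f(x)=x_{\pi_x}.
\]

We call an antisymmetric function on oriented moves a \emph{form}. Forms have the inner product
\[
(A,B)=\sum_{\{\sigma,\sigma'\}}w(\sigma,\sigma')A(\sigma,\sigma')B(\sigma,\sigma'),
\qquad w=\frac1{\max(n(E),n(E'))},
\]
where the sum is over moves. Note that $w=MN\pi^*(\sigma)\Gamma^*(\sigma,\sigma')$. Three subspaces occur:
\begin{itemize}
\item $\cG$, the gradients $\nabla\varphi(\sigma,\sigma')=\varphi(\sigma')-\varphi(\sigma)$;
\item $\cA$, the forms that depend only on the two energies;
\item $\cG_0\subset\cA\cap\cG$, the gradients of functions of the energy.
\end{itemize}
Our central quantity is
\begin{equation}
\lambda=\min_{A\in\cA\setminus\cG_0}\frac{\dist(A,\cG)^2}{\dist(A,\cG_0)^2}, \label{lambda}
\end{equation}
with $\lambda=1$ if $\cA=\cG_0$. We have $0\le\lambda\le1$, and $\lambda>0$ exactly when $\cA\cap\cG=\cG_0$. In that case $\lambda$ is the squared sine of the Friedrichs angle between $\cA$ and $\cG$, familiar from alternating projections \cite{Deutsch}.

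\begin{theorem}\label{T1}
If $\lambda>0$, the only positive solution of $x=f(x)$ is $x^*$. If $\lambda=0$, there is a continuum of solutions. Every solution gives an exactly flat histogram.
\end{theorem}

\begin{proof}
Let $x=f(x)$, $\pi=\pi_x$ and $\Gamma=\Gamma_x$. The probability flux from $E$ to $E'$ is
\[
\pi(E)\min\bigl(x(E,E'),x(E',E)\bigr)/N .
\]
Thus $\pi(E)$ is stationary for a connected set of symmetric rates. It is therefore constant, and the net flux between any two levels vanishes.

Let $j(\sigma,\sigma')=\pi(\sigma)\Gamma(\sigma,\sigma')-\pi(\sigma')\Gamma(\sigma',\sigma)$. The entropy production is
\[
\sum_{\{\sigma,\sigma'\}}j\,\ln\frac{\pi(\sigma)\Gamma(\sigma,\sigma')}{\pi(\sigma')\Gamma(\sigma',\sigma)}
=-\sum j\,\nabla\ln\pi-\sum j\,A_x .
\]
The first sum on the right vanishes by stationarity. The second vanishes because there is no net flux between levels. Each term on the left is nonnegative, so detailed balance holds and $A_x=-\nabla\ln\pi\in\cA\cap\cG$. If $\lambda>0$, it follows that $\pi$ is a function of the energy, and $x=x_\pi=x^*$.

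If $\lambda=0$, take $\nabla\varphi\in\cA\setminus\cG_0$. For real $s$, let $\pi_s$ be proportional to $e^{s\varphi}$ within each level, with mass $1/M$ per level. Then $A=-\nabla\ln\pi_s$ lies in $\cA$. Summing $\pi_s(\sigma)=e^{A(E,E')}\pi_s(\sigma')$ over the moves from $E$ to $E'$ shows that $x=x_{\pi_s}$ has $A_x=A$. Hence $\pi_x=\pi_s$ and $x=f(x)$. Different $s$ give different $\pi_s$, and so different $x$.
\end{proof}

The case $\lambda=0$ does occur. An example is a ring of seven states with energies $0,0,1,2,0,2,1$. From now on we assume $\lambda>0$.

We next linearize the map $\mu\mapsto\pi_{x_\mu}$ at $\pi^*$. Call a remainder $R$ \emph{quadratic} if $R(0)=0$ and, near zero,
\begin{equation}
|R(z)-R(z')|\le C(|z|+|z'|)\,|z-z'| . \label{quad}
\end{equation}
A product of two Lipschitz functions that vanish at zero is quadratic. This notion suffices to handle the corner of the minimum in Eq.~(\ref{rate}).

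Write $\mu=\pi^*(1+\psi)$ and $\pi_{x_\mu}=\pi^*(1+\varphi)$, and let $\bar\psi(E)=\langle\psi\rangle_E$. Let $\Pi$ and $P$ be the orthogonal projections on $\cG$ and $\cA$. Since $w$ depends only on the energies, $P$ averages a form over the moves from $E$ to $E'$. The ratio $x_\mu(E,E')/x^*(E,E')$ is the average of $1+\psi(\sigma)$ over these moves, divided by $1+\bar\psi(E)$. Therefore
\begin{equation}
B:=A_{x_\mu}-A^*=-P\nabla\psi+\nabla\bar\psi+\text{quadratic}. \label{linB}
\end{equation}

By Eqs.~(\ref{bh}) and (\ref{rate}), $MN\pi^*(\sigma)\Gamma_{x_\mu}(\sigma,\sigma')=w_Be^{-B/2}$ on each move. Here $w_B$ is symmetric, Lipschitz in $B$, and equal to $w$ at $B=0$. Stationarity reads
\[
\sum_{\sigma'}w_B\bigl[(1+\varphi(\sigma'))e^{B/2}-(1+\varphi(\sigma))e^{-B/2}\bigr]=0 .
\]
The stationary distribution is a rational function of the transition matrix, so $\varphi$ is Lipschitz in $B$. Hence $\sum_{\sigma'}w\,(\nabla\varphi+B)$ is quadratic for every $\sigma$, which means $\nabla\varphi=-\Pi B+\text{quadratic}$. We obtain
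\begin{equation}
\varphi=D\psi+\text{quadratic},\qquad \nabla D\psi=\Pi P\nabla\psi-\nabla\bar\psi . \label{D}
\end{equation}

Identify a function of mean zero with its gradient, and split $\cG=\cG_0\oplus\cG_1$ orthogonally. The map $D$ vanishes on $\cG_0$, and is block triangular with second diagonal block $\Pi P|_{\cG_1}$. This block is symmetric and nonnegative. Its nonzero eigenvalues are those of $P\Pi$ on $\cA\ominus\cG_0$, and the largest eigenvalue is $1-\lambda$ by Eq.~(\ref{lambda}). Thus the spectrum of $D$ lies in $[0,1-\lambda]$.

Suppose that $\lambda<1$. Then $1-\lambda$ is an eigenvalue of $D$ with no nontrivial Jordan block. If $\nabla\eta\in\cG_1$ is an eigenvector of $\Pi P$ for this eigenvalue, then $P\nabla\eta$ is a minimizer in Eq.~(\ref{lambda}). Moreover, the functional
\begin{equation}
\ell(\psi)=\frac{(\nabla\eta,\nabla\psi)}{MN}
=\sum_\sigma\pi^*(\sigma)\psi(\sigma)\,[(I-\Gamma^*)\eta](\sigma) \label{ell}
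\end{equation}
satisfies $\ell D=(1-\lambda)\ell$.

\section{The cumulative average dynamics}

Let $\sigma_1,\sigma_2,\dots$ be the states of the simulation and $\cF_t$ its history. Fix $p\ge0$, and put
\begin{equation}
\mu_t=\frac{\sum_{s\le t}s^p\,\delta_{\sigma_s}}{\sum_{s\le t}s^p},\qquad
x_t=x_{\mu_t},\qquad \gamma=p+1 .
\end{equation}
The next step uses Eq.~(\ref{rate}) with $x=x_t$. We set $r=1$ if either of the two entries needed is undefined or zero. The case $p=0$ is the algorithm of Wang and Lee. Other values of $p$ only change the increment added to the accumulators. Let $\cC$ be the event that $x_t\to x^*$.

\begin{theorem}\label{T2}
Assume $\lambda>0$.
\begin{enumerate}
\item[(a)] Almost surely, if $x_t$ has a limit with positive entries, then the limit is $x^*$ and $\mu_t\to\pi^*$.
\item[(b)] From every initial state, $\Pr(\cC)>0$. If the first $T$ samples come from a Metropolis run with any fixed positive energy-dependent weights, then $\Pr(\cC)\to1$ as $T\to\infty$.
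\item[(c)] Almost surely on $\cC$, $x_t-x^*=O(t^{-\kappa})$ for every $\kappa<\min(\gamma\lambda,1/2)$. If $\gamma\lambda>1/2$, then $\sqrt t\,(x_t-x^*)$ is bounded in probability on $\cC$.
\item[(d)] If $\gamma\lambda<1/2$, then almost surely on $\cC$ the vector $t^{\gamma\lambda}(x_t-x^*)$ has a finite, nonzero limit. The limit of $t^{\gamma\lambda}(A_{x_t}-A^*)$ is a minimizer in Eq.~(\ref{lambda}).
\end{enumerate}
\end{theorem}

\begin{proof}
Constants in this proof may depend on the model and on $p$. Let $\Gamma_t$ be the matrix used at time $t$.

\emph{Part (a).} The strong law for martingales gives
\[
\sum_{s\le t}s^p\,[\delta_{\sigma_{s+1}}-\Gamma_s(\sigma_s,\cdot)]=o(t^\gamma).
\]
If $x_t\to x>0$, then $\Gamma_t\to\Gamma_x$, and so $\mu_t\Gamma_x-\mu_t\to0$. Thus $\mu_t\to\pi_x$ and $x=f(x)$. Theorem~\ref{T1} now applies.

\emph{The recursion.} Let $\nu$ be a positive distribution that depends only on the energy. Let $U$ be a compact convex set of positive distributions, with the segment from $\nu$ to $\pi^*$ in its interior. For $\mu\in U$, let $g_\mu$ be the vector-valued solution, with mean zero under $\pi_{x_\mu}$, of
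\[
[(I-\Gamma_{x_\mu})g_\mu](\sigma)=\delta_\sigma-\pi_{x_\mu}.
\]
It is bounded and Lipschitz in $\mu$. Define
\[
b_t=(\Gamma_tg_{\mu_t})(\sigma_t),\qquad
\xi_{t+1}=g_{\mu_t}(\sigma_{t+1})-b_t,\qquad
z_t=\mu_t-\pi^*+\gamma b_t/t,
\]
with $b_t=\xi_{t+1}=0$ if $\mu_t\notin U$. The $\xi_t$ are bounded martingale differences. While $\mu_t$ stays in $U$ we have
\begin{align*}
\mu_{t+1}-\mu_t&=(\gamma/t)(\delta_{\sigma_{t+1}}-\mu_t)+O(t^{-2}),\\
\delta_{\sigma_{t+1}}-\pi_{x_t}&=\xi_{t+1}+b_t-b_{t+1}+O(1/t).
\end{align*}
Consequently
\begin{equation}
z_{t+1}=z_t+\frac\gamma t\bigl[F(z_t)+\xi_{t+1}\bigr]+O(t^{-2}), \label{rec}
\end{equation}
where $F(\mu-\pi^*)=\pi_{x_\mu}-\mu$. We let $D$ and $\ell$ act on $z$ through $z=\pi^*\psi$. By Eq.~(\ref{D}), $F(z)=-(I-D)z+R(z)$ with $R$ quadratic.

\emph{Local convergence.} Fix $0<\kappa<1/2$ with $\kappa\le\gamma\lambda$. Put $u_t=t^\kappa z_t$ and $H=\gamma(I-D)-\kappa I$. Then
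\begin{equation}
u_{t+1}=(I-H/t)u_t+\gamma t^{\kappa-1}\bigl[R(t^{-\kappa}u_t)+\xi_{t+1}\bigr]+O(t^{\kappa-2}). \label{urec}
\end{equation}
The eigenvalues of $H$ are nonnegative, and zero has no nontrivial Jordan block. Hence $\Psi(t,s)=\prod_{j=s}^{t-1}(I-H/j)$ differs from the spectral projection on $\ker H$ by $O((s/t)^\theta)$, for some $\theta>0$. In particular, both $\|\Psi(t,s)\|$ and $\sum_s\|\Psi(t,s+1)-\Psi(t,s)\|$ are uniformly bounded.

Let
\[
\omega_T=T^{\kappa-1}+\sup_{t\ge T}\Bigl|\sum_{s=T}^t s^{\kappa-1}\xi_{s+1}\Bigr| .
\]
Martingale convergence gives $\omega_T\to0$ almost surely. Doob's inequality gives $\Ex(\omega_T^2|\cF_T)\le CT^{2\kappa-1}$. Summation by parts in Eq.~(\ref{urec}) yields
\begin{equation}
u_t=\Psi(t,T)u_T+\gamma\sum_{s=T}^{t-1}\Psi(t,s+1)s^{\kappa-1}R(s^{-\kappa}u_s)+O(\omega_T). \label{duh}
\end{equation}
The sum is at most $CT^{-\kappa}\max_{T\le s<t}|u_s|^2$. Put $\delta_T=|z_T|+T^{-\kappa}\omega_T$. By induction on $t$, there are constants $\delta>0$ and $C$ such that, for large $T$,
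\begin{equation}
\delta_T\le\delta\quad\Longrightarrow\quad |u_t|\le C\delta_TT^\kappa\ \text{ for all }t\ge T. \label{boot}
\end{equation}
For small $\delta$ this bound also keeps $\mu_t$ in the region where Eq.~(\ref{urec}) is valid. It follows that $\Pr(\cC|\cF_T)\ge1-C/T$ whenever $|z_T|\le\delta/2$.

\emph{Part (b).} On the segment from $\nu$ to $\pi^*$ we have $x_\mu=x^*$, so $F(z)=-z$. Define $y_T=\nu-\pi^*$ and $y_{t+1}=(1-\gamma/t)y_t$. Choose an integer $m$ such that $|y_{mT}|\le\delta/4$ for all large $T$. Since $F$ is Lipschitz, Gronwall's inequality bounds $|z_t-y_t|$, for $T\le t\le mT$ and up to the exit from $U$, by
\[
C_m\Bigl(|\mu_T-\nu|+\frac1T+\max_{T\le t\le mT}\Bigl|\sum_{s=T}^t\frac{\xi_{s+1}}s\Bigr|\Bigr).
\]
The last term has conditional second moment $O(1/T)$. Hence $\Pr(\cC|\cF_T)$ is arbitrarily close to one when $T$ is large and $\mu_T$ is close to $\nu$. The ergodic theorem gives the claim for a pilot run.

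Without a pilot run, take $\nu$ uniform. The walk that accepts every move has arbitrarily long paths with $\mu_T$ close to $\nu$. Each such path has positive probability in the algorithm, because $r>0$ always.

\emph{Part (c).} On $\cC$ we have $\delta_T\to0$, so Eq.~(\ref{boot}) gives the first claim. Now let $\gamma\lambda>1/2$. Choose $\kappa<1/2$ and $\kappa'$ with $1/2<\kappa'<\min(\gamma\lambda,2\kappa)$. The propagator of the linear part of Eq.~(\ref{rec}) is $O((s/t)^{\kappa'})$, and $R(z_s)=O(s^{-2\kappa})$ on $\cC$. Thus, up to $O(t^{-\kappa'})$, $z_t$ is a linear combination of the $\xi_s$ with deterministic coefficients. Its second moment is at most $C\sum_{s\le t}(s/t)^{2\kappa'}s^{-2}=O(1/t)$.

\emph{Part (d).} Take $\kappa=\gamma\lambda$. On $\cC$ the sequence $u_t$ is bounded. Letting first $t$ and then $T$ tend to infinity in Eq.~(\ref{duh}) shows that $u_t\to u_\infty\in\ker H$. We must prove that
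\[
Z=\cC\cap\{\ell(u_\infty)=0\}
\]
has probability zero.

When $|z_T|\le\delta$, let $\tilde u_t$ solve Eq.~(\ref{duh}) without the last term, with $\tilde u_T=u_T$. This sequence is $\cF_T$-measurable and obeys the bound in Eq.~(\ref{boot}). Since $\ell H=0$, $\ell(\tilde u_t)$ has a limit $m_T$. Put $m_T=0$ if $|z_T|>\delta$. On $\cC$ and for large $T$, Eq.~(\ref{quad}) gives
\[
\sup_t|u_t-\tilde u_t|\le C\omega_T+C\delta_T\sup_t|u_t-\tilde u_t| ,
\]
so the supremum is $O(\omega_T)$. Apply $\ell$ to the two recursions, subtract, and sum over $t\ge T$. The result is
\[
\ell(u_\infty)=m_T+T^{\kappa-1/2}Y_T+O(\delta_T\omega_T+T^{\kappa-1}),
\]
where
\[
Y_T=\gamma T^{1/2-\kappa}\sum_{s\ge T}s^{\kappa-1}\ell(\xi_{s+1}).
\]
Thus $Y_T-c_T\to0$ in probability on $Z$, where $c_T=-T^{1/2-\kappa}m_T$ is $\cF_T$-measurable.

Choose $Z_T\in\cF_T$ with $\Pr(Z\triangle Z_T)\to0$, and let $\chi$ be truncation to $[-1,1]$. The variables $Y_T$ have conditional mean zero, and bounded fourth moments by Burkholder's inequality. Since $\Ex[Y_T\chi(c_T)1_{Z_T}]=0$, we get $\Ex[Y_T\chi(Y_T)1_{Z_T}]\to0$. So $Y_T1_{Z_T}\to0$ in probability, and hence $\Ex[Y_T^21_{Z_T}]\to0$.

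On the other hand, $\Ex[Y_T^21_{Z_T}]=\Ex[V_T1_{Z_T}]$ for the bounded variable
\[
V_T=\gamma^2T^{1-2\kappa}\sum_{s\ge T}s^{2\kappa-2}\,\Ex[\ell(\xi_{s+1})^2|\cF_s].
\]
Equation~(\ref{ell}) shows that $\ell(g_{\pi^*}(\sigma))=\eta(\sigma)+\text{const}$. On $\cC$ the conditional variance in $V_T$ is therefore $q(\sigma_s)+o(1)$, with $q=\Gamma^*(\eta^2)-(\Gamma^*\eta)^2$. From $\mu_t\to\pi^*$, summation by parts gives
\[
V_T\to\gamma^2\pi^*(q)/(1-2\kappa).
\]
The chain $\Gamma^*$ is reversible and irreducible. It is aperiodic because $n(E)$ is not constant, so that some move is rejected. Since $\eta$ is not constant, $\pi^*(q)>0$. Hence $\Pr(Z)=0$.

Finally, $u_\infty$ is an eigenvector of $D$ with eigenvalue $1-\lambda$. Its $\cG_1$ component $\nabla\eta'$ is a nonzero eigenvector of $\Pi P$. By Eq.~(\ref{linB}), the limit of $t^\kappa(A_{x_t}-A^*)$ is $-P\nabla\eta'$ modulo $\cG_0$, which is a minimizer. Since $x_\mu$ is smooth in $\mu$, $t^\kappa(x_t-x^*)$ also converges, and its limit cannot be zero.
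\end{proof}

\section{Results for the Ising model}

We take single spin flips on the periodic $L\times L$ lattice, with $L\ge6$ even and $N=L^2$. Label a level by $k$ if it has $2k$ unsatisfied bonds, so that $E=-2NJ+4Jk$. The levels are $0,2,3,\dots,N-2,N$. Reversing one sublattice preserves the graph of moves and $w$, and exchanges $k$ with $N-k$. We call this the mirror symmetry. For $A\in\cA$ and $2\le k\le N-4$, put
\[
\alpha_k=A(k,k+1)+A(k+1,k+2)-A(k,k+2).
\]
For $A=A_{x_t}$, the detailed balance violation of Refs.~\cite{Wang99,WangLee} is $v_t(E)=|1-e^{-\alpha_k}|$.

\begin{theorem}\label{T3}
There are absolute constants $c,C>0$ such that, for all even $L\ge6$,
\begin{equation}
c\,L^{-2/3}\le\lambda\le C\,L^{-2/3}.
\end{equation}
Every minimizer in Eq.~(\ref{lambda}) satisfies
\begin{equation}
|\alpha_k|\le\frac{C\,L^{4/3}}{\min(k,N-k)}\,\max_j|\alpha_j| . \label{profile}
\end{equation}
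\end{theorem}

Call two adjacent sites $(a,b)$ a \emph{triangle pair} of $\sigma$ if $a$ has exactly one unsatisfied bond and $b$ has none. If $\sigma$ has level $k$, the states $\sigma,\sigma^a,\sigma^{ab},\sigma^b$ obtained by flipping these sites form a cycle with levels $k,k+1,k+2,k+2$. The sum of $A$ around this cycle is $\alpha_k$.

Such pairs exist at every level $2\le k\le N/2$. Take $a=(1,0)$ and $b=(2,0)$. Starting from the all-plus state, flip the origin and any other sites of its sublattice that are not adjacent to $(\pm1,0)$. Each flip adds 2 to $k$, and there are $N/2-7$ optional sites. For odd $k$, also flip $(-1,0)$. Together with the mirror symmetry, this shows that all $\alpha_k$ vanish if $A\in\cG$. They vanish only if $A\in\cG_0$. Hence $\lambda>0$, and we may assume that $L$ is large.

From now on $c,C$ denote absolute constants, $\asymp$ means equality up to such constants, and
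\[
K=\lceil N^{1/3}\rceil,\qquad \rho_k=n(k+1)/n(k).
\]
We write $N_i(\sigma)$ for the number of moves that change $k$ by $i$. At most $4k$ sites touch an unsatisfied bond. So $N_i\le4k$ for $i\ne2$, and $N_2\ge N-4k$.

\subsection*{Counting low-energy states}

The unsatisfied bonds form a cut, which determines $\sigma$ up to a global flip. Group them into clusters by linking two bonds whose nearest ends are at distance at most one. A cluster with fewer than $L$ bonds is a union of contractible dual cycles, and is therefore a cut. We call each such cluster a \emph{piece}. The union of all other clusters is then also a cut, and if it is nonempty we count it as one more piece.

The \emph{size} of a piece is half its number of bonds. A piece of size 2 surrounds one site (a monomer). A piece of size 3 surrounds two adjacent sites (a dimer). Let $q_l(\sigma)$ be the number of pieces of size $l$.

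There are at most $NC^l$ possible pieces of size $l$. For one cluster, this is the usual count of connected sets in a graph of bounded degree. The exceptional piece has at most $2l/L$ clusters, and their starting bonds can be chosen in at most $(2N)^{2l/L}\le C^l$ ways. Removing pieces from a cut leaves a cut, so
\begin{equation}
\langle q_l(q_l-1)\cdots(q_l-j+1)\rangle_k\le(NC^l)^j\,\frac{n(k-jl)}{n(k)} . \label{peierls}
\end{equation}

\begin{lemma}\label{L1}
For $k=2$ and for $4\le k\le3N/4$, we have $\langle q_2\rangle_k\ge ck$.
\end{lemma}

\begin{proof}
First let $k\le\varepsilon N$, with $\varepsilon$ a small constant, and put $m=\lfloor k/2\rfloor$. Place $m$ monomers on a sparse grid, and replace one by a dimer if $k$ is odd. This gives at least $(cN/m)^m$ cuts. The number of cuts with $j$ pieces is at most $C^kN^j/j!$.

If $k\ge10$ and $q_2\le k/5$, there are at most $(k+q_2)/3\le2k/5$ pieces. The fraction of such cuts is at most
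\[
C^k(k/N)^{(k-1)/2-2k/5}\le\bigl(C\varepsilon^{1/20}\bigr)^k\le1/2 .
\]
If $k<10$ and $k\ne3$, a cut without monomers has at most $k/3<m$ pieces. The fraction of such cuts is $O(1/N)$.

Now let $\varepsilon N\le k\le3N/4$. Pack the lattice with $\lfloor L/h\rfloor^2$ boxes of side $h$, where $h$ is a large constant. The mean number of unsatisfied bonds touching a box lies between $2\varepsilon h^2-o(1)$ and $3h^2/2+O(h)$. In every state, a fixed positive fraction of the boxes therefore have at least $\varepsilon h^2$ such bonds, and a fixed positive fraction have at most $7h^2/4$. So there are at least $cN^2$ ordered pairs of non-touching boxes whose total lies in $[\varepsilon h^2,\,15h^2/4+2h]$.

We can refill such a pair so that the energy is unchanged and the first box contains a monomer. Set all spins of both boxes to plus, which leaves at most $8h$ unsatisfied bonds touching them. Reserve two patches of fixed size. Put a monomer in one, and optionally a dimer, which adds 6 bonds, in the other. There remain $h^2-O(h)$ interior sites of one sublattice, and each can be flipped independently to add 4 bonds. This realizes every total of the right parity between $O(h)$ and $4h^2-O(h)$. The parity is right because every cut has an even number of bonds.

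For a given pair of boxes the refilling is at most $2^{2h^2}$-to-one. A given resulting state comes from at most $Nq_2$ pairs. Thus $cN^2n(k)\le2^{2h^2}Nn(k)\langle q_2\rangle_k$.
\end{proof}

Each monomer or dimer provides a triangle pair, and every state at level 3 is a dimer. So the mean number of triangle pairs is at least $ck$ for $2\le k\le3N/4$. It also follows that $\langle N_1\rangle_k\asymp k$ and $\langle N_2\rangle_k\asymp N$ in this range, and that $\langle N_{-2}\rangle_k\asymp k$ for $k\ne3$. Let $w_{k,k'}$ be the total weight of the moves between two levels. Equation~(\ref{bh}) now gives, for $2\le k\le N/2+2$,
\begin{equation}
\rho_k\rho_{k+1}\asymp\frac Nk,\qquad
\rho_k\asymp\frac k{\langle N_{-1}\rangle_{k+1}}\ge c,\qquad
w_{k,k+1}\asymp\frac k{\rho_k},\qquad w_{k,k+2}\asymp k . \label{ratios}
\end{equation}
In particular $n(j-2)\le C(j/N)\,n(j)$ for $j\le N/2+4$. This includes $j=2,3$, since $n(2)=Nn(0)$ and $n(1)=0$.

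\begin{lemma}\label{L2}
For $K/2\le k\le N/2$, we have $\rho_k\asymp(N/k)^{1/2}$. For every even $k$ with $2\le k\le N/2$, we have $\rho_k\le CK$.
\end{lemma}

\begin{proof}
For $k\ge cN$ both claims follow from Eq.~(\ref{ratios}). Let $j=k+1$ lie between $K/2$ and a small constant times $N$, and put $d=(j^3/N)^{1/2}\ge c$. Two separate dimers can be added to any cut at level $j-6$ in at least $cN^2$ ways. Hence
\[
\langle q_3^2\rangle_j\ge cN^2n(j-6)/n(j)\ge cd^2 .
\]
Equation~(\ref{peierls}) gives $\langle q_3^4\rangle_j\le C(1+d^4)\le Cd^4$. By H\"older's inequality,
\[
\langle q_3\rangle_j\ge\langle q_3^2\rangle_j^{3/2}\big/\langle q_3^4\rangle_j^{1/2}\ge cd .
\]
Since $N_{-1}\ge2q_3$, we get $\rho_k\le C(N/k)^{1/2}$. The matching lower bound follows from $\rho_k\rho_{k+1}\asymp N/k$.

It remains to treat even $k<K/2$. Every cut at level $j=k+1$ has a piece of odd size. By Eq.~(\ref{peierls}),
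\[
1\le\sum_{l\ge3\ \mathrm{odd}}NC^l\,\frac{n(j-l)}{n(j)}
\le CN\,\frac{n(j-3)}{n(j)}\le\frac{Ck}{\rho_k}. \qedhere
\]
\end{proof}

\subsection*{The lower bound on $\lambda$}

Let $A\in\cA$ and $B=A-\Pi A$. The forms $A$ and $B$ have the same sum around every cycle of moves. We use two families of cycles of length four.

The first family comes from triangle pairs. On each of its cycles, $\alpha_k^2\le4\sum B^2$. At level $k$ there are at least $ck\,n(k)$ such cycles, and their moves have weight at least $c/n(k+2)$. Any move lies in at most four cycles of the family. Summing gives
\begin{equation}
\sum_{2\le k<N/2}\frac{k^2}N\,\alpha_k^2\le C\|B\|^2 . \label{tri}
\end{equation}

For the second family let $k<k_0=2\lfloor N/20\rfloor$. Take a state at level $k$ and two \emph{non-adjacent} sites $a,b$, with one and zero unsatisfied bonds respectively. There are at least $ckN\,n(k)$ choices. The cycle $\sigma,\sigma^a,\sigma^{ab},\sigma^b$ has levels $k,k+1,k+3,k+2$, and the sum of $A$ around it is $\alpha_k-\alpha_{k+1}$.

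Give each of these cycles the coefficient $1/(k\,n(k+3))$. A move from $k$ to $k+1$ lies in at most $N$ of them. A move of any of the other three kinds lies in at most $4(k+2)$, because the second site must touch an unsatisfied bond of the move's lower state. By Eq.~(\ref{ratios}), the total coefficient on each move is at most $Cw$. The coefficients at level $k$ add up to at least $cNn(k)/n(k+3)\asymp k/\rho_k$. Therefore
\begin{equation}
\sum_{2\le k<k_0}\frac k{\rho_k}\,(\alpha_k-\alpha_{k+1})^2\le C\|B\|^2 . \label{sq}
\end{equation}

We now subtract an element of $\cG_0$ from $A$. We are free to prescribe the resulting values $\beta_k$ on the pairs $(k,k+1)$, and to make the values on $(0,2)$ and $(N-2,N)$ zero. The value on $(k,k+2)$ is then $\beta_k+\beta_{k+1}-\alpha_k$. Choose $\beta_k=\alpha_k$ for odd $k<k_0$, make the mirror choice at the upper end, and take $\beta_k=0$ otherwise. This gives
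\begin{equation}
\dist(A,\cG_0)^2\le C\Biggl[\sum_{\substack{k<k_0\\ \mathrm{odd}}}\frac k{\rho_k}\alpha_k^2
+\sum_{\substack{k<k_0\\ \mathrm{even}}}k(\alpha_k-\alpha_{k+1})^2
+\sum_{k_0\le k<N/2}N\alpha_k^2\Biggr]+\text{mirror}. \label{gauge}
\end{equation}
For odd $k$, Lemma~\ref{L2} gives $k/\rho_k\asymp\rho_{k+1}k^2/N\le CKk^2/N$. For even $k$, it gives $k\le CK\,k/\rho_k$. In the last sum, $N\le Ck^2/N$. Equations~(\ref{tri}) and (\ref{sq}), and their mirror images, therefore bound the right side by $CK\|B\|^2$. This proves $\lambda\ge c/K$.

\subsection*{The upper bound on $\lambda$}

Near $k=K$, almost all moves either add or remove a monomer, or convert between a monomer and a dimer. For these moves, the change in the number of dimers is determined by the change in energy. This suggests the following trial pair. Let $\theta(k)=\max(0,1-|k-2K|/K)$, and put
\[
A(k,k+1)=\theta(k),\qquad A(k,k+2)=0,\qquad \varphi(\sigma)=\theta(k(\sigma))\,q_3(\sigma).
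\]

There are at least $cK$ values of $k$ with $\alpha_k=\theta(k)+\theta(k+1)\ge1/2$. For these, the three pairs of levels in $\alpha_k$ have total weights at least $c$, by Eq.~(\ref{ratios}) and Lemma~\ref{L2}. Subtracting an element of $\cG_0$ does not change $\alpha_k$. Hence $\dist(A,\cG_0)^2\ge cK$.

To bound $\|A-\nabla\varphi\|^2$, assign each move to its state $\sigma$ of higher level $k$, choosing either state in a tie. Then $w\le1/n(k)$, and only $K\le k\le3K+2$ contributes. In this range, Eq.~(\ref{ratios}) and Lemma~\ref{L2} give $n(k-l)/n(k)\le(C/K)^l$. Equation~(\ref{peierls}) then yields
\[
\langle q_3^2\rangle_k\le C,\qquad \sum_{l\ge4}l\,\langle q_l\rangle_k\le C/K .
\]
The flipped site has at least two unsatisfied bonds in $\sigma$, all in the same piece. There are three cases.
\begin{itemize}
\item The piece is a monomer. The move removes it and leaves $q_3$ unchanged, so $|A-\nabla\varphi|\le2q_3/K$.
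\item The piece is a dimer. The move turns it into a monomer and lowers $q_3$ by one. In the upward direction, $\nabla\varphi=\theta(k-1)+[\theta(k)-\theta(k-1)]q_3$, so $|A-\nabla\varphi|\le q_3/K$.
\item The piece has size $l\ge4$. It contains at most $4l$ such sites. Any flip changes $q_3$ by a bounded amount, and $q_3\le k/3$, so $|A-\nabla\varphi|\le C$.
\end{itemize}
The first two cases account for at most $k$ moves per state. The contribution of level $k$ is thus at most
\[
Ck\langle q_3^2\rangle_k/K^2+C\sum_{l\ge4}l\langle q_l\rangle_k\le C/K .
\]
Summing over $k$ gives $\|A-\nabla\varphi\|^2\le C$. Hence $\lambda\le C/K$.

\subsection*{The violation of detailed balance}

Normalize a minimizer by $\dist(A,\cG_0)=1$, so that $\|B\|^2=\lambda\le C/K$. Equation~(\ref{tri}) gives $|\alpha_k|\le CK/k$ for $k<N/2$, and the mirror bound holds for the other $k$.

Fix a large constant $m$. In Eq.~(\ref{gauge}), the terms with $k\ge mK$ and their mirror images contribute at most $C(N/mK)^{1/2}\lambda\le Cm^{-1/2}\le1/2$. This follows from the same comparison as before, using the first part of Lemma~\ref{L2}. The remaining terms contribute at most $Cm^2K^2\max_j\alpha_j^2$. Thus $\max_j|\alpha_j|\ge c/K$. Equation~(\ref{profile}) follows, and Theorem~\ref{T3} is proved. \qed

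\medskip
We can now combine Theorems~\ref{T2} and \ref{T3}. For the original algorithm on any sufficiently large even lattice, almost surely on $\cC$,
\[
t^{\lambda}\,v_t(E)\longrightarrow v_\infty(E),\qquad
\max_Ev_\infty(E)>0,\qquad \lambda\asymp L^{-2/3}.
\]
Asymptotically, halving the error requires a run that is longer by the factor $2^{1/\lambda}=\exp(\Theta(L^{2/3}))$. Since $\alpha_k$ is the difference between two broad histogram estimates of $\ln[n(k+2)/n(k)]$, at least one of these estimates has an error of the same order. By Eq.~(\ref{profile}), $v_\infty$ attains its maximum within $O(L^{4/3})$ levels of an end of the spectrum, out of $L^2-1$ levels. This agrees with the trend reported in Ref.~\cite{WangLee}.

With the weights $s^p$, the error is $O(t^{-1/2})$ in probability on $\cC$ if $p+1>1/(2\lambda)$. It is of exact order $t^{-(p+1)\lambda}$ if $p+1<1/(2\lambda)$. The least weighting that restores the usual Monte Carlo rate thus has $p\asymp L^{2/3}$.

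\section{Conclusion}

We have shown that one variational quantity $\lambda$ decides both the uniqueness of the self-consistent flat histogram solution and the speed at which cumulative averages approach it. For the two-dimensional Ising model the solution is unique, but $\lambda$ is of order $L^{-2/3}$. The original algorithm therefore has an error that vanishes in the limit, yet decays so slowly on large lattices that it looks like a bias. Weighting the samples restores the $t^{-1/2}$ law at the same cost per step.

Two questions remain open. Without a pilot run we have proved convergence with positive probability, but not with probability one. Our rates are also asymptotic in $t$ at fixed $L$, and we have not computed the constants in Theorem~\ref{T3}, so we do not know the lattice size at which $\lambda$ first falls below $1/2$.

\end{document}
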